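# Generalized dual-unitary circuits with new entanglement velocities from Hadamard matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

In a second-level hierarchical dual-unitary (DU2) circuit with local dimension $q$, the entanglement velocity is fixed by the Schmidt rank $\mathcal R$ of the gate. Existing constructions give ranks that divide $q^2$, and these were conjectured to be the only ones. We disprove this conjecture using operators whose commutation phases form a Hadamard matrix. Our smallest example has five qubits per site and $\mathcal R=12$. Every rational number in $[0,1)$ occurs as the fractional part of $q^2/\mathcal R$. For $m$ qubits per site, the number of distinct velocities grows faster than any power of $m$, whereas the conjecture allows $2m+1$. In the opposite direction, we show that every DU2 gate generates a Temperley-Lieb algebra, so that $q^2/\mathcal R$ equals $1$, $2$ or $3$, or is at least $4$. This determines all ranks $\mathcal R\ge q^2/4$ in every dimension and leads to a proof of the conjecture for $q\le4$.

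## 1 Introduction

Dual-unitary circuits are among the few interacting, non-integrable systems whose correlations and entanglement can be computed exactly [1–3]. Their solvability comes with a rigid phenomenology. In particular, entanglement grows at the maximal velocity $v_E=1$, and this property characterizes them [4]. Several weaker conditions have therefore been proposed, including triunitarity [5] and a hierarchy of multi-gate conditions [6]. The second level of this hierarchy, DU2, is still solvable throughout spacetime. Its entanglement velocity is $v_E=\log\mathcal R/\log q^2$, where $\mathcal R$ is the operator Schmidt rank of the gate [7,8]. Classifying the possible velocities thus amounts to finding the possible ranks.

Many DU2 gates have a geometric origin [8–10]. Rampp, Rather and Claeys unified these examples by placing biunitary connections on the Kagome lattice, and obtained further velocities by nesting lattices and coupling layers [11]. The resulting ranks are divisors of $q^2$. Extending a conjecture for prime $q$ from Ref. [8], Ref. [11] conjectured that no other rank is possible. Later work has found lattices with more directions of information flow and solutions at all higher levels of the hierarchy [12,13], but to our knowledge no DU2 gate outside this list. The conjecture is known for qubits [6]. It was recently proved for qutrits through a complete classification of the gates [14].

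A similar divisibility question is familiar from harmonic analysis. Fuglede's conjecture would imply that a subset of a finite abelian group with an orthogonal basis of characters has a size dividing the order of the group. Tao refuted this using Hadamard matrices of orders $6$ and $12$ [15], and the examples were later realized in the smaller groups $\mathbb Z_3^4$ and $\mathbb Z_2^{10}$ [16,17]. We borrow this use of Hadamard matrices.

In this work, we construct DU2 circuits with entanglement velocities outside the conjectured list, and we prove the conjecture in two regimes. First, we separate the DU2 condition into flatness of the Schmidt spectrum and a condition on the two spaces spanned by the Schmidt operators. The latter yields Temperley-Lieb relations, which establish the conjecture for $\mathcal R\ge q^2/4$ and, with one further argument, for $q\le4$. Second, we solve the condition on the Schmidt spaces using Hadamard matrices and give two ways of assembling the solutions into unitary gates. These produce infinite families of counterexamples, including $(q,\mathcal R)=(32,12)$ and $(54,216)$. All our counterexamples have composite $q$, and the special case of prime $q\ge5$ remains open.

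## 2 Hierarchical dual-unitarity and Hadamard matrices

### 2.1 DU2 gates

We consider brickwork circuits built from a unitary gate $U$ on $\mathbb C^q\otimes\mathbb C^q$. Its spacetime dual $\tilde U$ is defined by $\langle kl|\tilde U|ij\rangle=\langle lj|U|ki\rangle$. The gate is dual-unitary if $\tilde U$ is unitary. It is DU2 if it satisfies the weaker conditions of Ref. [6], which in the algebraic form of Ref. [7] read

$$
\begin{aligned}
(\tilde U\otimes\mathbb 1)(\mathbb 1\otimes\tilde U\tilde U^\dagger)(\tilde U^\dagger\otimes\mathbb 1)&=\tilde U\tilde U^\dagger\otimes\mathbb 1,\\
(\mathbb 1\otimes\tilde U)(\tilde U\tilde U^\dagger\otimes\mathbb 1)(\mathbb 1\otimes\tilde U^\dagger)&=\mathbb 1\otimes\tilde U\tilde U^\dagger .
\end{aligned}\tag{1}
$$

We write the operator Schmidt decomposition as

$$
U=\sum_{a=1}^{\mathcal R}\sqrt{p_a}\,A_a\otimes B_a,\qquad \operatorname{tr}(A_a^\dagger A_b)=\operatorname{tr}(B_a^\dagger B_b)=q\,\delta_{ab},\qquad p_a>0. \tag{2}
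$$

Operators normalized in this way will be called orthonormal. The spectrum is *flat* if all $p_a=1/\mathcal R$. We call $\mathcal A=\operatorname{span}\{A_a\}$ and $\mathcal B=\operatorname{span}\{B_a\}$ the *Schmidt spaces* of $U$.

### 2.2 Entanglement velocity and the rank conjecture

For every DU2 gate, the entanglement velocity and the entanglement line tension are [7,8]

$$
v_E=\frac{\log\mathcal R}{\log q^2},\qquad \mathcal E(v)=v_E+(1-v_E)|v|\quad(|v|\le1). \tag{3}
$$

Writing $q=\prod_iq_i$ as a product of primes, the conjecture of Ref. [11] is that $\mathcal R=\prod_iq_i^{\nu_i}$ with $\nu_i\in\{0,1,2\}$. Equivalently, the ratio

$$
\mathcal I=q^2/\mathcal R \tag{4}
$$

is an integer. We call $\mathcal I$ the *index* of the gate.

Stacking two DU2 gates as uncoupled layers preserves Eq. (1), and $q$, $\mathcal R$ and $\mathcal I$ all multiply. In dimension $k$ we will use three standard layers: the swap gate ($\mathcal I=1$), the controlled shift $|x,y\rangle\mapsto|x,x+y\rangle$ ($\mathcal I=k$), and the identity ($\mathcal I=k^2$).

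### 2.3 Hadamard matrices and Weyl operators

A complex Hadamard matrix of order $n$ has entries of modulus one and satisfies $HH^\dagger=H^\dagger H=n\mathbb 1$. We need two classical existence results.

**Real Hadamard matrices.** A real Hadamard matrix of order $\ell+1$ exists for every prime $\ell\equiv3\pmod4$ [18]. By Dirichlet's theorem we can choose $\ell\equiv-1\pmod{4N}$. Hence every positive integer $N$ divides the order of some real Hadamard matrix.

**Butson matrices.** For every prime $p$ there is a complex Hadamard matrix of order $2p$ whose entries are $p$th roots of unity [19].

On $\mathbb C^d$, let $X$ and $Z$ be the shift and clock operators, with $ZX=\omega XZ$ and $\omega=e^{2\pi i/d}$. On $k$ such qudits, the Weyl operators $X^\xi Z^\zeta$ with $\xi,\zeta\in\mathbb Z_d^k$ form an orthonormal operator basis. They obey

$$
(X^\xi Z^\zeta)(X^{\xi'}Z^{\zeta'})=\omega^{\zeta\cdot\xi'-\xi\cdot\zeta'}\,(X^{\xi'}Z^{\zeta'})(X^\xi Z^\zeta). \tag{5}
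$$

For qubits we use the Hermitian Pauli matrices $I,X,Y,Z$.

## 3 DU2 gates on the honeycomb lattice

In this section we express the DU2 condition through the Schmidt operators. This reformulation underlies all later constructions. We first use it to restrict the index of an arbitrary DU2 gate.

### 3.1 Unitarity along three bonds

Let $\mathcal A$ and $\mathcal B$ be spaces of $q\times q$ matrices of equal dimension $\mathcal R$, with orthonormal bases $\{A_a\}$ and $\{B_a\}$. We call them *matched* if the block matrices

$$
V=\frac1{\sqrt{\mathcal R}}\sum_{a,b}|a\rangle\langle b|\otimes A_bB_a,\qquad
W=\frac1{\sqrt{\mathcal R}}\sum_{a,b}|b\rangle\langle a|\otimes B_aA_b \tag{6}
$$

are unitary. Changing either basis multiplies $V$ and $W$ by unitaries on the block index, so this is a property of the spaces alone. It is symmetric in $\mathcal A$ and $\mathcal B$ and is preserved under tensor products.

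**Matching criterion.** *A unitary gate is DU2 if and only if its Schmidt spectrum is flat and its Schmidt spaces are matched.*

The necessity of flatness is known from Ref. [7], and we recover it along the way. Define $|A)=\sum_{k,l}A_{lk}|kl\rangle$ and denote entrywise complex conjugation by a bar. Then

$$
\tilde U=\sum_a\sqrt{p_a}\,|A_a)(\bar B_a|,\qquad \tilde U\tilde U^\dagger=q\sum_ap_a|A_a)(A_a| .
$$

On three copies of $\mathbb C^q$, contracting the middle one gives

$$
(\bar B|_{12}\,|A)_{23}=AB,\qquad (\bar B|_{23}\,|A)_{12}=(BA)^T, \tag{7}
$$

as maps from copy 1 to copy 3 and from copy 3 to copy 1, respectively. The left-hand side of the first line of Eq. (1) is therefore

$$
q\sum_{a,c}\sqrt{p_ap_c}\,|A_a)(A_c|\otimes\sum_bp_b\,A_bB_aB_c^\dagger A_b^\dagger .
$$

The operators $|A_a)(A_c|$ are linearly independent, so we can compare coefficients with the right-hand side. Treating the second line in the same way and transposing, we find that Eq. (1) is equivalent to

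$$
\sum_bp_b\,A_bB_aB_c^\dagger A_b^\dagger=\delta_{ac}\mathbb 1,\qquad
\sum_bp_b\,A_b^\dagger B_a^\dagger B_cA_b=\delta_{ac}\mathbb 1 . \tag{8}
$$

For a flat spectrum these equations state that $VV^\dagger=\mathbb 1$ and $W^\dagger W=\mathbb 1$. Both matrices are square, so this is the matching condition.

It remains to derive flatness from Eq. (8). Define $V_p$ and $W_p$ as in Eq. (6), with $1/\sqrt{\mathcal R}$ replaced by $\sqrt{p_b}$ inside the sums. They are unitary by Eq. (8). The diagonal blocks of $V_p^\dagger V_p=W_pW_p^\dagger=\mathbb 1$ read

$$
p_b\sum_aB_a^\dagger A_b^\dagger A_bB_a=\mathbb 1,\qquad p_b\sum_aB_aA_bA_b^\dagger B_a^\dagger=\mathbb 1. \tag{9}
$$

A partial trace of $UU^\dagger=\mathbb 1$ gives $\sum_bp_bA_bA_b^\dagger=\mathbb 1$. Summing the second identity in Eq. (9) over $b$ thus yields $\sum_aB_aB_a^\dagger=\mathcal R\mathbb 1$. The trace of the first identity then becomes $p_b\mathcal Rq=q$, which completes the proof.

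The criterion has a geometric meaning. Splitting every gate into the three-leg tensors $A$ and $B$ turns the brickwork into a honeycomb network. Contracting a single bond gives $U$, $V$ or $W$, depending on its orientation. Three unitary directions on the honeycomb lattice, previously found in particular models [9–11], are therefore present in every DU2 circuit.

### 3.2 Temperley-Lieb relations and forbidden velocities

**Index gaps.** *The index of every DU2 gate satisfies*

$$
\mathcal I\in\{1,2,3\}\cup[4,\infty). \tag{10}
$$

To show this, consider the orthogonal projectors

$$
P=\frac1q\sum_a|A_a)(A_a|,\qquad Q=\frac1q\sum_a|\bar B_a)(\bar B_a| ,
$$

both of rank $\mathcal R$. Equations (7) and (8) with $p_b=1/\mathcal R$ give

$$
Q_{12}P_{23}Q_{12}=\frac1{q^3}\sum_{a,c}|\bar B_a)(\bar B_c|\otimes\sum_bA_bB_aB_c^\dagger A_b^\dagger=\frac{Q_{12}}{\mathcal I},
$$

and likewise $Q_{23}P_{12}Q_{23}=Q_{23}/\mathcal I$.

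The same relations hold with the two projectors interchanged. Indeed, let $e$ and $f$ be projectors of equal finite rank with $efe=e/\mathcal I$. Then $\sqrt{\mathcal I}\,ef$ is a partial isometry, so $\mathcal I fef$ is a projector of the same rank as $e$. It is supported in the range of $f$ and must therefore equal $f$.

On a semi-infinite chain, set $e_j=P_{j,j+1}$ for odd $j$ and $e_j=Q_{j,j+1}$ for even $j$. We obtain the Temperley-Lieb relations

$$
e_je_{j\pm1}e_j=\mathcal I^{-1}e_j,\qquad e_ie_j=e_je_i\quad(|i-j|\ge2). \tag{11}
$$

For a single projector repeated along the chain, the link between these relations and the unitarity of a block matrix was established by Bytsko [20].

We now use the theorem of Jones [21] in the form given by Wenzl [22]. If an infinite sequence of nonzero orthogonal projectors satisfies Eq. (11), then either $\mathcal I\ge4$ or $\mathcal I=4\cos^2(\pi/k)$ for an integer $k\ge3$. In the second case $\mathcal I=2+2\cos(2\pi/k)$ is an algebraic integer smaller than $4$. It is also rational by Eq. (4), so it equals $1$, $2$ or $3$. This proves Eq. (10).

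The ranks $\mathcal R\ge q^2/4$ are hence restricted to the integers among $q^2$, $q^2/2$, $q^2/3$ and $q^2/4$. Each of these is realized by a swap gate, either alone or stacked with a qubit controlled shift, a qutrit controlled shift, or a qubit identity. The classification in this range is therefore complete for every $q$.

### 3.3 Small local dimensions

**Dimensions up to four.** *For $q\le4$, the rank of every DU2 gate divides $q^2$.*

After Eq. (10), only $(q,\mathcal R)=(3,2)$ and $(4,3)$ need to be excluded. In any dimension, a bipartite unitary of Schmidt rank two [23] or three [24] is a controlled unitary up to one-site unitaries. Since matching is symmetric, we may take the control to be the right site. Then $B_a=\sum_xy_a(x)|\phi_x\rangle\langle\chi_x|$ for two orthonormal bases $\{\phi_x\}$ and $\{\chi_x\}$ of $\mathbb C^q$.

Regard $y(x)$ as a vector in $\mathbb C^{\mathcal R}$. The matrix elements of $V^\dagger V=\mathbb 1$ are

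$$
\langle y(x)|y(x')\rangle\,\langle\phi_x|A_b^\dagger A_c|\phi_{x'}\rangle=\mathcal R\,\delta_{bc}\,\delta_{xx'} . \tag{12}
$$

Setting $x=x'$ shows that $y(x)\ne0$ and that $L_x=\operatorname{span}_b\{A_b|\phi_x\rangle\}$ has dimension $\mathcal R$. For $x\ne x'$, either $y(x)\perp y(x')$ or $L_x\perp L_{x'}$. If $q<2\mathcal R$, the second option is impossible. The $q$ vectors $y(x)$ are then mutually orthogonal, which forces $q\le\mathcal R$. Both remaining cases have $\mathcal R<q<2\mathcal R$ and are thus excluded. For $q=3$ this recovers the result of Ref. [14].

## 4 Constructions from Hadamard pairs

In this section we obtain matched spaces whose dimension does not divide $q^2$. For real Hadamard matrices we then find flat unitary gates with these Schmidt spaces, giving the first counterexamples.

### 4.1 Hadamard pairs

A *Hadamard pair* of order $n$ consists of unitaries $A_1,\dots,A_n$ and $B_1,\dots,B_n$ on a common space $\mathbb C^{q_0}$ such that

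$$
A_aB_b=H_{ab}\,B_bA_a \tag{13}
$$

for a complex Hadamard matrix $H$.

**Hadamard pairs are matched.** *Each of the two families is orthonormal, and their spans are matched.*

From $A_bB_aA_b^\dagger=H_{ba}B_a$ and the orthogonality of the columns of $H$, we have

$$
\begin{aligned}
\sum_bA_bB_aB_c^\dagger A_b^\dagger&=\Big(\sum_bH_{ba}\bar H_{bc}\Big)B_aB_c^\dagger=n\,\delta_{ac}\mathbb 1,\\
\sum_bA_b^\dagger B_a^\dagger B_cA_b&=\Big(\sum_bH_{ba}\bar H_{bc}\Big)B_a^\dagger B_c=n\,\delta_{ac}\mathbb 1 .
\end{aligned}\tag{14}
$$

Taking the trace shows that the $B_a$ are orthonormal. The same argument applied to the rows of $H$ shows that the $A_a$ are orthonormal. Equation (14) then states that $V$ and $W$ are unitary.

Hadamard pairs exist whenever the entries of $H$ are $d$th roots of unity. Write $H_{ab}=\omega^{u_a\cdot v_b}$ with $u_a,v_b\in\mathbb Z_d^{2k}$. This is always possible for $2k\ge n$. For prime $d$, it suffices that $2k$ is at least the rank of the exponent matrix over $\mathbb Z_d$. Splitting the vectors into halves, $u_a=(u_a',u_a'')$ and $v_b=(v_b',v_b'')$, we set

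$$
A_a=X^{-u_a''}Z^{u_a'},\qquad B_b=X^{v_b'}Z^{v_b''}. \tag{15}
$$

By Eq. (5), this is a Hadamard pair in dimension $q_0=d^k$. As in Tao's examples [15], $n$ need not divide $q_0^2$.

### 4.2 DU2 gates from real Hadamard matrices

**Qubit gates of Hadamard rank.** *For every real Hadamard matrix of order $n$ there is a DU2 gate with $q=2^n$ and $\mathcal R=n$.*

The DU2 condition only involves the commutation between the two families in Eq. (13). We can use the commutation within each family to make the gate unitary. On $n$ qubits, take

$$
A_a=Z_1\cdots Z_{a-1}X_a,\qquad B_b=\prod_{a:\,H_{ab}=-1}Z_a,\qquad U=\frac1{\sqrt n}\sum_{a=1}^nA_a\otimes B_a . \tag{16}
$$

The operator $A_a$ anticommutes with $Z_a$ and commutes with every other $Z_j$, so Eq. (13) holds. The $A_a$ are Jordan-Wigner strings and anticommute pairwise, while the $B_b$ commute. The terms $A_a\otimes B_a$ are therefore Hermitian, square to the identity and anticommute pairwise. It follows that $U=U^\dagger$ and $U^2=\mathbb 1$. Equation (16) is a flat Schmidt decomposition with matched spaces, so $U$ is DU2.

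For $n=12$ the rank is divisible by three while $q$ is a power of two. This disproves the conjecture.

### 4.3 A DU2 gate with five qubits per site

The local dimension can be lowered by sharing the anticommutation between the two sites. Consider the following Pauli strings.

| $a$ | $A_a$ | $B_a$ | $a$ | $A_a$ | $B_a$ |
|---|---|---|---|---|---|
| 1 | `ZZXYX` | `ZIXZY` | 7 | `YIZYY` | `IYXIY` |
| 2 | `YZZYZ` | `XYIXY` | 8 | `ZXIXZ` | `XIZYX` |
| 3 | `IYIIY` | `XIYYI` | 9 | `IIYZX` | `YXXYZ` |
| 4 | `IYXYX` | `YIYZY` | 10 | `ZXYYI` | `ZXYYY` |
| 5 | `YZXYZ` | `ZZXXY` | 11 | `YIXZY` | `YZIXZ` |
| 6 | `YYZIY` | `XYZYI` | 12 | `XXZXY` | `XYYZX` |

In Appendix A we verify that they form a Hadamard pair and that

$$
U=\frac1{\sqrt{12}}\Big(\sum_{a=1}^{9}A_a\otimes B_a+i\sum_{a=10}^{12}A_a\otimes B_a\Big) \tag{17}
$$

is unitary. By the matching criterion, $U$ is a DU2 gate with

$$
q=32,\qquad\mathcal R=12,\qquad v_E=\frac{\log_212}{10}\approx0.358 . \tag{18}
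$$

This velocity is irrational, whereas the conjecture permits only multiples of $1/10$ in this dimension.

### 4.4 Correlation functions

We now show that all one-site correlations of the circuit built from Eq. (17) decay exponentially. In a DU2 circuit, infinite-temperature correlators of traceless one-site operators vanish away from the rays $x=0$ and $x=\pm t$ [6]. On these rays they are obtained by applying one channel per layer. The channels are

$$
\mathcal M_0(\sigma)=\frac1q\operatorname{tr}_2\big[U(\sigma\otimes\mathbb 1)U^\dagger\big],\qquad
\mathcal M_+(\sigma)=\frac1q\operatorname{tr}_1\big[U(\sigma\otimes\mathbb 1)U^\dagger\big] \tag{19}
$$

and their mirror images.

Let $M$ be the $11\times11$ binary matrix recording whether $A_1A_a$ anticommutes with $B_1B_b$, for $a,b\ge2$. It marks the negative entries of $H$ after the first row and column have been made positive. Its rows thus have weight six and pairwise overlap three. Modulo two, $MM^T$ has zeros on the diagonal and ones elsewhere, so its kernel is spanned by the all-ones vector.

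Up to phases, a relation among the eleven strings $A_1A_a$ must therefore involve all of them. Consequently they generate all five-qubit Pauli strings, and the $66$ products $A_aA_b$ with $a<b$ are pairwise non-proportional. The same holds for the $B_a$.

Let $\sigma\ne\mathbb 1$ be a Pauli string. In $\mathcal M_0(\sigma)=\frac1{12}\sum_aA_a\sigma A_a$, each term is $\pm\sigma$ and the signs cannot all agree. The eigenvalue hence has modulus at most $5/6$. Next, $\mathcal M_+(\sigma)$ vanishes unless $\sigma\propto A_aA_b$ for some $a<b$. In that case two terms contribute, giving $B_aB_b$ times a coefficient of modulus at most $1/6$. Different pairs give orthogonal outputs.

The mirrored channels obey the same bounds. Each layer therefore contracts traceless operators by a factor of at most $5/6$ in Hilbert-Schmidt norm, which proves the exponential decay.

## 5 Multilayer constructions

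The cancellation that makes Eq. (16) unitary is special to real Hadamard matrices. In this section we show that a second, coupled layer turns any Hadamard pair into a DU2 gate. We then stack these gates to study the set of possible velocities.

### 5.1 Bilayer DU2 gates

**Gates from arbitrary Hadamard pairs.** *Every Hadamard pair of order $n$ in dimension $q_0$ gives a DU2 gate with*

$$
q=nq_0,\qquad\mathcal R=n^3,\qquad\mathcal I=q_0^2/n . \tag{20}
$$

Add a qudit of dimension $n$ to each site, label the pair by $a,b\in\mathbb Z_n$, and let $\omega=e^{2\pi i/n}$. On the two added qudits, $X\otimes X$ and $Z\otimes Z^{-1}$ commute. Their joint spectral projectors are the Bell projectors

$$
\Pi_{ab}=\frac1{n^2}\sum_{\mu,\nu\in\mathbb Z_n}\omega^{-a\mu-b\nu}\,X^\mu Z^\nu\otimes X^\mu Z^{-\nu}. \tag{21}
$$

Gates that are diagonal in the Bell basis have been studied through this expansion before [6,25]. Here we instead let the Bell state of the second layer control the operators applied to the first:

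$$
U=\sum_{a,b}F_{ab}\,(A_a\otimes B_b)\otimes\Pi_{ab}. \tag{22}
$$

The matrix $F$ is any complex Hadamard matrix of order $n$. The $\Pi_{ab}$ are mutually orthogonal and sum to the identity, so $U$ is unitary.

Grouping the tensor factors by site gives

$$
U=\frac1{n^2}\sum_{\mu,\nu}\sum_{a,b}\omega^{-a\mu}F_{ab}\,\omega^{-b\nu}\,\big(A_a\otimes X^\mu Z^\nu\big)\otimes\big(B_b\otimes X^\mu Z^{-\nu}\big). \tag{23}
$$

The $n^3$ operators on either site are orthonormal. The coefficient matrix is block diagonal in $(\mu,\nu)$, and each block is $n^{-3/2}$ times a unitary matrix. The Schmidt spectrum is thus flat, with rank $n^3$.

The Schmidt spaces are $\operatorname{span}\{A_a\}\otimes M_n$ and $\operatorname{span}\{B_b\}\otimes M_n$, where $M_n$ is the space of all $n\times n$ matrices. The first factors are matched by Sec. 4.1. The second factors are matched because they are the Schmidt spaces of the swap gate. Hence $U$ is DU2, which proves Eq. (20).

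Arbitrary one-site unitaries may also be applied to the four legs of the second layer. They change neither the spectrum nor the Schmidt spaces, so the construction gives continuous families of DU2 gates.

As an example, take the matrix of order six used by Tao [15], $H_{ab}=e^{2\pi iL_{ab}/3}$, with

$$
L=\begin{pmatrix}0&0&0&0&0&0\\0&0&1&1&2&2\\0&1&0&2&2&1\\0&1&2&0&1&2\\0&2&2&1&0&1\\0&2&1&2&1&0\end{pmatrix}.
$$

The difference of any two rows contains each residue modulo three twice, so $H$ is Hadamard. The first row vanishes and the other five sum to zero modulo three, so $L$ has rank at most four (cf. Ref. [16]). Equation (15) then gives a Hadamard pair on two qutrits, and the bilayer gate has

$$
q=54,\qquad\mathcal R=216,\qquad\mathcal I=\frac{27}2,\qquad v_E\approx0.674 . \tag{24}
$$

### 5.2 The set of entanglement velocities

A swap layer leaves the index unchanged. By Eqs. (18) and (24), the conjecture therefore fails in every dimension divisible by $32$ or $54$. The next two statements show that the failure is not limited to a few exceptional values.

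**Arbitrary fractional parts.** *Every rational number in $[0,1)$ is the fractional part of the index of some DU2 gate.*

Let $N$ be the denominator of the given number. Choose a real Hadamard matrix whose order $n$ is a multiple of $N$. The gate (16) has index $4^n/n$.

Next choose a prime $p$ that does not divide $n$. A Butson matrix of order $2p$ gives a Hadamard pair with $q_0=p^p$ through Eq. (15). By Eq. (20), it yields a gate of index $p^{2p-1}/2$.

Now stack the first gate, $2n$ copies of the second, and a controlled shift of dimension $k$. The result has index

$$
\mathcal I=\frac{k\,p^{2n(2p-1)}}{n}. \tag{25}
$$

Since $p$ is coprime to $n$, the numerator runs through all residues modulo $n$ as $k=1,\dots,n$. Every multiple of $1/n$ in $[0,1)$ thus occurs as a fractional part, including the given number.

**Superpolynomially many velocities.** *For $q=2^m$, the number of distinct entanglement velocities of DU2 circuits grows faster than any power of $m$.*

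Fix $r$. By Sec. 2.3, we can choose orders $n_1,\dots,n_r$ of real Hadamard matrices such that each has a prime factor dividing none of its predecessors. Different exponents $(s_1,\dots,s_r)$ then give different products $\prod_jn_j^{s_j}$.

For integers $0\le s_j\le m/(rn_j)$, stack $s_j$ copies of the gate (16) of order $n_j$ for each $j$. This uses at most $m$ qubits per site, and we act with the identity on the remaining ones. The resulting rank is $\prod_jn_j^{s_j}$. We obtain at least $m^r/\prod_j(rn_j)$ distinct ranks, and as many velocities. Since $r$ is arbitrary, the statement follows.

## 6 Conclusion and Outlook

We have shown that DU2 circuits support entanglement velocities beyond those of the Kagome and multilayer constructions of Ref. [11], and beyond the list conjectured there. A DU2 gate is a unitary with a flat Schmidt spectrum and matched Schmidt spaces, and Hadamard commutation relations supply such spaces without any divisibility between $\mathcal R$ and $q^2$. The index $q^2/\mathcal R$ can have any rational fractional part. It is nevertheless subject to the gaps of Jones' theorem, which force it to be an integer below four.

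The classification is not yet complete. The smallest dimension in which the conjecture fails lies between $5$ and $32$. We do not know whether a non-integer index occurs between $4$ and $27/2$, or whether the set of indices has accumulation points. Prime dimensions $q\ge5$ require a different idea. A subset of $\mathbb Z_p^2$ with an orthogonal basis of characters always tiles the group [26], so Hadamard pairs of Weyl operators cannot give a counterexample there.

On the dynamical side, the decay of one-site correlations does not by itself establish quantum chaos, and the spectral statistics of these circuits remain to be studied. It would also be interesting to know whether Hadamard commutation relations lead to new line tensions in circuits with more than three directions of information flow [12,13].

## Appendix A: Generalized dual-unitarity of the five-qubit gate

Two Pauli strings anticommute exactly when they carry different non-identity letters at an odd number of positions. Applying this rule to the strings of Sec. 4.3 gives the table below, where `1` denotes anticommutation. In the last two columns, a space separates the indices up to $9$ from those above $9$.

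| $a$ | $A_a$ with $B_1,\dots,B_{12}$ | $A_a$ with $A_{a+1},\dots,A_{12}$ | $B_a$ with $B_{a+1},\dots,B_{12}$ |
|---|---|---:|---:|
| 1 | `000001001110` | `10100110 011` | `01011001 011` |
| 2 | `000100100011` | `0110111 110` | `1001000 110` |
| 3 | `000010010101` | `100001 101` | `011110 101` |
| 4 | `001111110110` | `00010 000` | `11101 000` |
| 5 | `100111011011` | `1011 101` | `0100 101` |
| 6 | `010111101101` | `010 110` | `101 110` |
| 7 | `100011100000` | `11 000` | `00 000` |
| 8 | `010101010000` | `0 110` | `1 110` |
| 9 | `001110001000` | `101` | `101` |
| 10 | `011011000011` | `11` | `00` |
| 11 | `101101000101` | `1` | `0` |
| 12 | `110110000110` | | |

Any two of the twelve-bit words differ in exactly six positions. The commutation signs between the $A_a$ and the $B_b$ therefore form a real Hadamard matrix, and the strings are a Hadamard pair.

The last two columns are complementary when both indices lie in $\{1,\dots,9\}$ or both lie in $\{10,11,12\}$, and they agree otherwise. The operators $G_a=A_a\otimes B_a$ thus anticommute within each of these two groups and commute between them.

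Set $S=\sum_{a\le9}G_a$ and $T=\sum_{a\ge10}G_a$. These are Hermitian and satisfy $S^2=9\,\mathbb 1$, $T^2=3\,\mathbb 1$ and $ST=TS$. For the gate (17) we find

$$
U^\dagger U=\tfrac1{12}(S-iT)(S+iT)=\tfrac1{12}(S^2+T^2)=\mathbb 1 .
$$

All twelve coefficients in Eq. (17) have the same modulus, so the Schmidt spectrum is flat. The DU2 property now follows from Secs. 3.1 and 4.1.
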